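\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{An elementary estimate for the Morse index of a Stokes wave}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A non-singular Stokes wave is a critical point of a functional, and so it has a Morse index. Shargorodsky estimated this index from both sides in terms of the distance of the wave from stagnation. We give a short proof of his theorem, based on Fourier series and on M.~Riesz's inequality for conjugate functions. The proof determines the index up to constant factors and improves both estimates.
\end{abstract}

\section{Introduction}

Stokes waves are the periodic gravity waves that travel without change of shape over deep water in plane irrotational motion. In a frame moving with the wave, the surface is a curve $\mathcal{S}$ in the $(X,Y)$-plane with horizontal period $2\pi$. The stream function $\psi$ is harmonic below $\mathcal{S}$, has the same period, and satisfies
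$$
\psi = 0, \quad |\nabla\psi|^2 = 1 - 2\mu Y \ \text{ on } \mathcal{S}, \qquad
\nabla\psi \to (0,1) \ \text{ as } Y \to -\infty ,
$$
where $\mu > 0$ is a parameter. The wave is non-singular if $1 - 2\mu Y$ has no zeros on $\mathcal{S}$. Such waves correspond to the critical points $v \in W^{1,3}_{2\pi}$ of
\begin{equation}\label{functional}
\mathcal{J}(v) := \int_{-\pi}^{\pi} \Big(v\, \mathcal{C}v' - \mu v^2 (1 + \mathcal{C}v')\Big)\, dt , \qquad v \in W^{1,2}_{2\pi},
\end{equation}
where $\mathcal{C}$ is the periodic Hilbert transform (see Section \ref{Aux}). Every such critical point is real analytic and satisfies $1 - 2\mu v > 0$ everywhere (\cite{BDT1, ST}). This regularity theorem is part of the setting, and it is the only fact about water waves that we use without proof.

For a quadratic form $\mathbf{q}$, let $N_-(\mathbf{q})$ be the supremum of the dimensions of the subspaces on which $\mathbf{q}$ is negative definite. The Morse index of $v$ is $\mathcal{M}(v) := N_-(\mathcal{Q}_v)$, where
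\begin{equation}\label{Hessian}
\mathcal{Q}_v[u] := 2\int_{-\pi}^{\pi} \Big((1 - 2\mu v)\, u\, \mathcal{C}u' - \mu (1 + \mathcal{C}v')\, u^2\Big)\, dt , \qquad u \in W^{1,2}_{2\pi},
\end{equation}
is the Hessian of $\mathcal{J}$ at $v$. Closeness to a singular wave is measured by
$$
\nu_0(v) := \max_{t}\, \frac{1}{1 - 2\mu v(t)}\, , \qquad \nu(v) := 2\mu\, \nu_0(v) .
$$
The fact that $\mathcal{M}(v) \to \infty$ as $\nu(v) \to \infty$ goes back to Plotnikov (\cite{Pl}, see also \cite{BDT2, ST}). Our aim is a simple proof of the following estimate, which is the main result of \cite{Sh}.

\begin{theorem}[Shargorodsky]\label{Main}
There are absolute constants $M_1, M_2 > 0$ such that, for all $\mu > 0$ and all critical points $v \in W^{1,3}_{2\pi}$ of \eqref{functional},
\begin{equation}\label{Mainest}
M_1 \ln^{1/3}(1 + \nu(v)) \le \mathcal{M}(v) \le 1 + M_2\, \nu(v) \ln(2 + \nu_0(v)) .
\end{equation}
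\end{theorem}

We obtain it by comparing the index with the integral
$$
\mathcal{I}(v) := \int_{-\pi}^{\pi} \frac{\mu\, dt}{(1 - 2\mu v(t))^{3/2}}\, .
$$

\begin{theorem}\label{Int}
With $\mu$ and $v$ as above, and with $A_3$ the absolute constant in M.~Riesz's inequality \eqref{Riesz},
\begin{equation}\label{Intest}
\max\left\{1,\ \frac{\mathcal{I}(v)}{2\pi A_3}\right\} \le \mathcal{M}(v) \le 1 + 16\, \mathcal{I}(v) .
\end{equation}
\end{theorem}

The integral is easy to estimate, and the outcome is stronger than \eqref{Mainest} on both sides:
\begin{equation}\label{Better}
\frac{1}{3\pi A_3}\, \ln(1 + \nu(v)) \le \mathcal{M}(v) \le 1 + 16\pi A_3\, \nu(v) .
\end{equation}

The proof in \cite{Sh} first applies Plotnikov's transformation, which turns $\mathcal{Q}_v$ into the form of an operator $u \mapsto \mathcal{C}u' - Vu$, and then treats arbitrary potentials $V \ge 0$. Its lower bound rests on a theorem of Grigor'yan, Netrusov and Yau \cite{GNY} and on \cite[Lemma 4.25]{ST}. Its upper bound adapts Solomyak's Orlicz space estimate \cite{Sol} to potentials carried by curves, using a Trudinger type trace inequality, a covering lemma and bi-Lipschitz extensions.

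None of these tools enters our proof of Theorem \ref{Main}, which works with $\mathcal{Q}_v$ itself. For the lower bound we write down a negative subspace. This gives a weighted form of an inequality known from \cite{HPS} and \cite{FFGKS} (see Remark \ref{credit}). For the upper bound we cut the period into intervals and impose one linear condition on each, in the manner of Birman and Solomyak \cite{BS}. No embedding theorem is needed, because Bernoulli's condition keeps the integrand of $\mathcal{I}(v)$ nearly constant on these intervals. We neither use nor reprove the Orlicz estimate of \cite{Sh} for general $V$.

The proof of Theorem \ref{Main} ends in Section \ref{PrMain}. Section \ref{Bern} is a supplement, in which we also recover the extension to Bernoulli free-boundary problems given in \cite[Theorem 5.1]{Sh}.

\section{Notation and auxiliary results}\label{Aux}

All functions of $t$ are $2\pi$-periodic, integrals without limits are taken over a period, and $\hat{u}(k) := \frac{1}{2\pi}\int u e^{-ikt}\, dt$. We write $W^{1,p}_{2\pi}$ for the real periodic Sobolev space and $\lceil x \rceil$ for the least integer not less than $x$. Our forms are continuous on $W^{1,2}_{2\pi}$, so only smooth functions need be considered in computing $N_-$.

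The Hilbert transform
$$
\mathcal{C}u(t) := \frac{1}{2\pi}\, \mathrm{p.v.}\!\int u(s) \cot\frac{t - s}{2}\, ds
$$
multiplies $\hat{u}(k)$ by $-i\, \mathrm{sign}\, k$. M.~Riesz's theorem (\cite[Ch. VII, \S 2]{Zyg}) states that for each $p \in (1, \infty)$ there is a constant $A_p$ such that
\begin{equation}\label{Riesz}
\int |u + i\mathcal{C}u|^p\, dt \le A_p \int |u|^p\, dt \quad \text{for all real } u \in L^p .
\end{equation}
The symmetric operator $Du := \mathcal{C}u'$ multiplies $\hat{u}(k)$ by $|k|$. For smooth $u$, integration by parts gives
\begin{equation}\label{kernel}
Du(t) = \mathrm{p.v.}\!\int K(t - s)\big(u(t) - u(s)\big)\, ds , \qquad
K(t) := \frac{1}{4\pi \sin^2(t/2)} \ge \frac{1}{\pi t^2}\, .
\end{equation}

Let $\mathcal{A}$ be the algebra of smooth complex functions $F$ with $\hat{F}(k) = 0$ for $k < 0$. Its elements extend holomorphically to the unit disk, and the value at the centre is the mean $\hat{F}(0)$. The elements of $\mathcal{A}$ with real mean are exactly the functions $u + i\mathcal{C}u$ with $u$ smooth and real. On $\mathcal{A}$ one has $DF = -iF'$.

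Fix a critical point $v \in W^{1,3}_{2\pi}$ of \eqref{functional}, put $\lambda(y) := 1 - 2\mu y$, and set
\begin{equation}\label{defs}
\xi := 1 + Dv, \qquad W := \xi - iv', \qquad a := -\frac{\lambda'(v)}{2\lambda(v)} > 0, \qquad b := a\xi .
\end{equation}
Then $W = \xi + i\mathcal{C}\xi \in \mathcal{A}$ has mean $1$, and $\max a = \nu(v)/2$. The Euler--Lagrange equation and the Hessian read
\begin{gather}
\lambda(v)\, \xi + \mathcal{C}\big(\lambda(v) v'\big) = 1 , \label{EL} \\
\mathcal{Q}_v[u] = 2\int \lambda(v) \big(u\, Du - b u^2\big)\, dt . \label{Q}
\end{gather}

The next lemma says that Bernoulli's condition holds and that the wave does not overhang. Both facts and the ideas of their proofs are known (\cite{BDT1, ST, Tol, Var}; for the convexity inequality see also \cite{CC}). We include the argument for completeness.

\begin{lemma}\label{basic}
One has $\lambda(v)|W|^2 = 1$ and $\xi > 0$. Moreover, $W = e^{\tau + i\theta}$, where $\tau$ is real, $\tau + i\theta \in \mathcal{A}$, $\theta = \mathcal{C}\tau$, and
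\begin{equation}\label{tautheta}
\tau' = av', \qquad \theta' < b .
\end{equation}
\end{lemma}

\begin{proof}
The function $f := \lambda(v)v'$ has mean $0$. By \eqref{EL},
$$
\lambda(v)\overline{W} = 1 + i(f + i\mathcal{C}f) ,
$$
which is an element of $\mathcal{A}$ with mean $1$. Its product with $W$ is a real element of $\mathcal{A}$ with mean $1$, so $\lambda(v)|W|^2 \equiv 1$. In particular $W$ is invertible in $\mathcal{A}$, and it has a logarithm $\tau + i\theta \in \mathcal{A}$ with mean $0$. Thus $\theta = \mathcal{C}\tau$, $\tau = -\frac12 \ln\lambda(v)$ and $\tau' = av'$.

Since $-\frac12\ln\lambda$ is convex, $\tau(t) - \tau(s) \le a(t)\big(v(t) - v(s)\big)$. Hence \eqref{kernel} gives
$$
\theta' = D\tau \le a\, Dv < b = a|W|\cos\theta .
$$
So $\theta' < 0$ wherever $\cos\theta = 0$. A periodic function cannot attain a level which it can only cross downwards. Therefore $\xi = |W|\cos\theta$ has no zeros, and it is positive because its mean is $1$.
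\end{proof}

Since $W$ has mean $1$, the lemma also shows that
\begin{equation}\label{nu0}
\nu_0(v) = \max |W|^2 \ge 1 .
\end{equation}

\section{A Hersch--Payne--Schiffer type estimate}\label{HPSsec}

\begin{lemma}\label{lower}
Let $\omega > 0$ and $b$ be any smooth real functions with $\beta := \hat{b}(0) > 0$, and let $\mathbf{q}[u] := \int \omega\, (u\, Du - bu^2)\, dt$. Then $N_-(\mathbf{q}) \ge \lceil \beta \rceil$.
\end{lemma}

\begin{proof}
Extend $\mathbf{q}$ to complex functions by $\mathbf{q}[F] := \mathbf{q}[\re F] + \mathbf{q}[\im F]$. This does not change $N_-$ if dimensions are now counted over $\mathbb{C}$, since a real symmetric matrix has the same number of negative eigenvalues over both fields. For $F \in \mathcal{A}$,
$$
\mathbf{q}[F] = \int \omega \Big(\im (F'\overline{F}) - b|F|^2\Big)\, dt .
$$
Take a real periodic $\Phi$ with $\Phi' = b - \beta$, and put $G := \omega^{1/2} e^{-i\Phi} F$. Then $\im(G'\overline{G}) = \omega \im(F'\overline{F}) - (b - \beta)|G|^2$, and so
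\begin{equation}\label{gauge}
\mathbf{q}[F] = \int \Big(\im(G'\overline{G}) - \beta|G|^2\Big)\, dt = 2\pi \sum_{k \in \mathbb{Z}} (k - \beta)\, |\hat{G}(k)|^2 .
\end{equation}
Splitting the Fourier series, write $\frac12\ln\omega - i\Phi = h_- - h_+$ with $h_+, \overline{h_-} \in \mathcal{A}$. The functions
$$
F = e^{h_+} P, \qquad P(t) = \sum_{0 \le k < \beta} c_k e^{ikt}, \quad c_k \in \mathbb{C},
$$
form a subspace of $\mathcal{A}$ of dimension $\lceil\beta\rceil$. For these, $G = e^{h_-}P$. As $e^{h_-}$ has no positive frequencies, $\hat{G}(k) = 0$ for $k \ge \beta$. By \eqref{gauge}, $\mathbf{q}[F] < 0$ unless $F = 0$.
\end{proof}

\begin{remark}\label{credit}
{\rm For $\omega = 1$ and $b > 0$, the lemma is a restatement of the Hersch--Payne--Schiffer bound for Steklov eigenvalues \cite{HPS}. For $\omega = 1$ and $b$ of any sign, it is contained in \cite[Theorem 1.1]{FFGKS}. That paper also restricts the form to holomorphic functions, and then counts with the Atiyah--Patodi--Singer theorem or a Benjamin--Ono trace formula. Indeed, for $\omega = 1$ the restriction of $\mathbf{q}$ to $\mathcal{A}$ is the form of the Benjamin--Ono Lax operator \cite{GK}, and $e^{-i\Phi}$ is the gauge factor familiar from that equation \cite{Tao}. Here the count is replaced by a Wiener--Hopf factorisation. The factorisation absorbs the weight $\omega$, which is why we can do without Plotnikov's transformation.}
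\end{remark}

\section{Proof of Theorem \ref{Int}}\label{PrInt}

By Lemma \ref{basic}, $a = \mu|W|^2$, and the integrand of $\mathcal{I}(v)$ is
$$
\sigma := \mu\, \lambda(v)^{-3/2} = \mu|W|^3 = a|W| .
$$
Since $\sigma'/\sigma = 3\tau' = 3av'$ and $|v'| \le |W|$,
\begin{equation}\label{slow}
|\sigma'| \le 3\sigma^2 .
\end{equation}

\begin{proof}[Proof of the lower estimate in \eqref{Intest}]
Apply \eqref{Riesz} to $W = \xi + i\mathcal{C}\xi$ and use $0 < \xi \le |W|$:
\begin{equation}\label{Ib}
\mathcal{I}(v) = \mu\int |W|^3\, dt \le A_3\, \mu \int \xi^3\, dt \le A_3 \int \mu|W|^2 \xi\, dt = A_3 \int b\, dt .
\end{equation}
In particular $\hat{b}(0) \ge \mathcal{I}(v)/(2\pi A_3) > 0$. By \eqref{Q} and Lemma \ref{lower}, $\mathcal{M}(v) \ge \lceil \hat{b}(0) \rceil$.
\end{proof}

\begin{proof}[Proof of the upper estimate in \eqref{Intest}]
For smooth real $u$, \eqref{kernel} gives
$$
2u\, Du = D(u^2) + \Gamma u, \qquad \Gamma u(t) := \int K(t - s)\big(u(t) - u(s)\big)^2\, ds .
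$$
Insert this in \eqref{Hessian} and move $D$ from $u^2$ to $\lambda(v)$. Since $D(\lambda(v)) = -2\mu(\xi - 1)$ and $\mu\xi \le \mu|W| = \lambda(v)\sigma$, we get
\begin{equation}\label{QGamma}
\mathcal{Q}_v[u] = \int \Big(\lambda(v)\, \Gamma u - 2\mu(2\xi - 1)u^2\Big)\, dt
\ge \int \lambda(v) \big(\Gamma u - 4\sigma u^2\big)\, dt .
\end{equation}

Cut $[-\pi, \pi]$ into $n := \lceil 16\, \mathcal{I}(v) \rceil$ intervals $J$ with $\int_J \sigma\, dt \le 1/16$. By \eqref{slow}, $|(\ln\sigma)'| \le 3\sigma$, so $\ln\sigma$ varies by at most $3/16$ on each $J$. Hence
$$
|J| \max_J \sigma \le e^{3/16} \int_J \sigma\, dt \le \frac{e^{3/16}}{16} < \frac{1}{4\pi}\, .
$$
Suppose that $\int_J u\, dt = 0$ for each of the $n$ intervals. Then, for $t \in J$,
$$
\Gamma u(t) \ge \frac{1}{\pi|J|^2} \int_J \big(u(t) - u(s)\big)^2\, ds \ge \frac{u^2(t)}{\pi|J|} \ge 4\sigma(t) u^2(t) .
$$
By \eqref{QGamma}, $\mathcal{Q}_v \ge 0$ on a subspace of codimension $n$. Therefore $\mathcal{M}(v) \le n \le 1 + 16\, \mathcal{I}(v)$.
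\end{proof}

\section{Proof of Theorem \ref{Main}}\label{PrMain}

Write $\nu = \nu(v)$. Since $a \le \nu/2$, and $\xi$ is positive with mean $1$, \eqref{Ib} gives
$$
\mathcal{I}(v) \le A_3 \int a\xi\, dt \le \pi A_3\, \nu .
$$
Let $t_0$ be a maximum point of $|W|$. Then $\sigma(t_0) = a(t_0)|W(t_0)| \ge \nu/2$ by \eqref{nu0}. According to \eqref{slow}, $|(1/\sigma)'| \le 3$, so $1/\sigma(t) \le 2/\nu + 3|t - t_0|$ and
\begin{equation}\label{log}
\mathcal{I}(v) \ge 2\int_0^\pi \frac{ds}{2/\nu + 3s} = \frac23 \ln\left(1 + \frac{3\pi\nu}{2}\right) \ge \frac23 \ln(1 + \nu) .
\end{equation}
These two bounds and Theorem \ref{Int} prove \eqref{Better}. Finally, $\mathcal{M}(v) \ge \mathcal{M}(v)^{1/3}$ because $\mathcal{M}(v) \ge 1$, and $\ln(2 + \nu_0(v)) > 1$ by \eqref{nu0}. Hence \eqref{Mainest} holds with $M_1 = (3\pi A_3)^{-1/3}$ and $M_2 = 16\pi A_3$. \qed

\begin{remark}
{\rm The linear growth of the upper bound in \eqref{Better} cannot be reduced. For the flat surface $v = 0$ one has $\nu = 2\mu$ and $\mathcal{M}(0) = 2\lceil\mu\rceil - 1 \ge \nu - 1$.}
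\end{remark}

\section{Bernoulli free-boundary problems}\label{Bern}

Now replace $1 - 2\mu Y$ in the boundary condition by a general function $\lambda(Y)$ with primitive $\Lambda$. The functional becomes
\begin{equation}\label{Bernfunctional}
\mathcal{J}(v) = \int \Big(\Lambda(v)(1 + Dv) - v\Big)\, dt .
\end{equation}
In the notation \eqref{defs}, its Euler--Lagrange equation and Hessian are still \eqref{EL} and \eqref{Q}. Put $\nu := \max |\lambda'(v)|/\lambda(v)$ and $\nu_0 := \max 1/\lambda(v)$.

\begin{theorem}\label{BernMain}
Let $v$ be a smooth critical point of \eqref{Bernfunctional}. Suppose that, on an interval containing the range of $v$, the function $\lambda$ is smooth and positive, $\ln\lambda$ is concave, and
\begin{equation}\label{power}
m_1 \lambda^{-1/\varrho} \le -\lambda'/\lambda \le m_2 \lambda^{-1/\varrho}
\end{equation}
for some $m_1, m_2, \varrho > 0$. Then, with $p := (\varrho + 2)/\varrho$,
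\begin{equation}\label{Bernest}
\max\left\{1,\ \frac{1}{\pi p A_p}\, \frac{m_1}{m_2}\, \ln(1 + \nu)\right\} \le \mathcal{M}(v) \le 1 + 10\, \nu \ln(2 + \nu_0) .
\end{equation}
\end{theorem}

Under the hypotheses of \cite[Theorem 5.1]{Sh}, every critical point $v \in W^{1,p}_{2\pi}$ is real analytic with $\lambda(v) > 0$ (\cite{ST}), so Theorem \ref{BernMain} applies to it. The lower bound stated there is $M_1 \frac{m_1}{m_2} \ln^{1/p}(1 + \nu)$ with $M_1$ depending only on $\varrho$. It follows from \eqref{Bernest}, because $\mathcal{M}(v) \ge \mathcal{M}(v)^{1/p}$ and $m_1 \le m_2$.

The proof of Lemma \ref{basic} used only \eqref{EL}, the positivity of $a$ and the concavity of $\ln\lambda$. Thus that lemma and \eqref{nu0} remain valid.

\begin{proof}[Proof of the lower estimate in \eqref{Bernest}]
By \eqref{power}, $m_1|W|^{p-1} \le 2a \le m_2|W|^{p-1}$. Put $\sigma := \frac12 m_2 |W|^p \ge a|W|$. Then $|(1/\sigma)'| = p|\tau'|/\sigma \le p$ and $\max\sigma \ge \nu/2$. The computations \eqref{log} and \eqref{Ib}, with $p$ in place of $3$, give
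$$
\frac{2}{p}\, \ln(1 + \nu) \le \int \sigma\, dt \le A_p\, \frac{m_2}{m_1} \int b\, dt .
$$
Now apply Lemma \ref{lower}.
\end{proof}

\begin{proof}[Proof of the upper estimate in \eqref{Bernest}]
The identity in \eqref{QGamma} depended on $\lambda$ being affine, so here we do use Plotnikov's transformation (\cite{Pl, BDT2, ST}), which we first verify. Let $V := b - \theta'$, which is positive by \eqref{tautheta}. Given a smooth real $u$, put $F := u + i\mathcal{C}u$ and $G := F/W$. Then $G \in \mathcal{A}$ has real mean, so $G = w + i\mathcal{C}w$ with $w$ real, and $u \mapsto w$ is injective. We claim that
\begin{equation}\label{Plot}
\mathcal{Q}_v[u] = 2\int \big(w\, Dw - Vw^2\big)\, dt .
\end{equation}
Indeed, $2u\, Du = \im(F'\overline{F} + F'F)$ and $2u^2 = |F|^2 + \re F^2$. Substitute these in \eqref{Q}. As $\lambda(v) = |W|^{-2} = e^{-2\tau}$, the terms containing $\overline{F}$ contribute
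$$
\int \Big(\im(G'\overline{G}) - V|G|^2\Big)\, dt = \int \Big(2w\, Dw - V|G|^2\Big)\, dt .
$$
After an integration by parts, and since $b + i\tau' = a\overline{W}$, the other terms contribute
$$
\int \lambda(v)\big(\tau' \im F^2 - b \re F^2\big)\, dt = -\re\int aWG^2\, dt = -\re \int VG^2\, dt .
$$
The last equality holds because $aW - V = -i(\tau + i\theta)'$ is an element of $\mathcal{A}$ with mean $0$. Adding the two contributions gives \eqref{Plot}.

Since $\theta' = \mathcal{C}\tau'$ has the same $L^2$ norm as $\tau'$, and $b^2 + \tau'^2 = a^2|W|^2$,
$$
\hat{V}(0) = \hat{b}(0) \le \frac{\nu}{2}\, , \qquad
\sum_{k} |\hat{V}(k)|^2 \le \frac{1}{\pi} \int a^2|W|^2\, dt \le \frac{\nu^2\nu_0}{2}\, .
$$
We finish with a Birman--Schwinger count. Let $m := \lceil\nu\rceil$ and $n := m\lceil\nu_0\rceil$, and allow complex $w$ as in Lemma \ref{lower}. Suppose $\hat{w}(k) = 0$ for $|k| < m$, and write $w = w_1 + w_2$, where $w_1$ has frequencies $m \le |k| \le n$ and $w_2$ has frequencies $|k| > n$. Let $c_j$ be the vector with entries $|k|^{1/2}\hat{w}_j(k)$, and let $T_j \ge 0$ be the matrix with entries $2\hat{V}(k - l)|kl|^{-1/2}$, where $k, l$ run over the frequency range of $w_j$. From $|w|^2 \le 2|w_1|^2 + 2|w_2|^2$ we obtain
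$$
\frac{1}{2\pi}\int \big(\overline{w}\, Dw - V|w|^2\big)\, dt \ge \sum_{j = 1}^{2} \Big(\|c_j\|^2 - (T_j c_j, c_j)\Big) .
$$
The right-hand side is non-negative if each $c_j$ is orthogonal to the eigenvectors of $T_j$ with eigenvalues greater than $1$. The numbers of such eigenvalues are at most
$$
\operatorname{tr} T_1 = 4\hat{V}(0) \sum_{k = m}^{n} \frac{1}{k} \le 2\nu\big(1 + \ln\lceil\nu_0\rceil\big)
$$
and, using $2|kl|^{-1} \le k^{-2} + l^{-2}$,
$$
\operatorname{tr} T_2^2 \le 4\sum_{|k| > n} \frac{1}{k^2} \sum_{l} |\hat{V}(l)|^2 \le \frac{4\nu^2\nu_0}{n} \le 4\nu .
$$
Together with the $2m - 1 \le 1 + 2\nu$ conditions on the low frequencies, this gives
$$
\mathcal{M}(v) \le 1 + 8\nu + 2\nu\ln\lceil\nu_0\rceil \le 1 + 10\, \nu\ln(2 + \nu_0) . \qedhere
$$
\end{proof}

\end{document}
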